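\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{tha}{Theorem A}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\K}{\mathbf K}
\newcommand{\RR}{\mathcal R}
\newcommand{\Cd}{C_{\bullet}}
\newcommand{\ve}{\varepsilon}
\newcommand{\op}[1]{\langle\!\langle{#1}\rangle\!\rangle}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}
\title{Rational homotopy operations via filtered models}
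\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Halperin and Stasheff \cite{HS}, and F\'elix \cite{F}, studied the rational
homotopy types with a given cohomology algebra by perturbing the differential
in a free resolution of that algebra. Oukili \cite{O} treated the dual case of
Lie algebras. Blanc \cite{Bl} then expressed the Lie algebra invariants as
higher homotopy operations. His argument uses bisimplicial resolutions, the
rectification of homotopy commutative diagrams, and explicit formulas turning
a perturbed differential into a simplicial object.

Our purpose is to give a short proof of his result:

\begin{tha}
Let $\X$ be a simply connected space, with rational homotopy Lie algebra
$\Pi$. There is a sequence of higher homotopy operations
$\op{2},\op{3},\dotsc$, with values $o_2,o_3,\dotsc$ in $\X$, such that
$\op{n}$ depends only on $\Pi$ and the preceding values, and
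$(\Pi,o_2,o_3,\dotsc)$ determines the rational homotopy type of $\X$.
\end{tha}

\noindent This is Theorem \ref{tA} below. The values lie in
$\pi_*\X\otimes\Q$, and up to non-zero multiples they are given by unlocalized
operations in $\pi_*\X$ (Proposition \ref{pint}). The detailed form of the
result, the tree of differential graded Lie algebras (DGLs) of
\cite[Theorem 7.14]{Bl}, is Theorem \ref{ttree}. No finiteness is assumed.

The proof rests on one observation. A candidate value $o$ of the $n$-th
operation can be subtracted from the differential of the $n$-skeleton of a
filtered model. The result is an object of the same kind, and it maps to
exactly those DGLs in which the operation takes the value $o$. Repeating this
rebuilds a space from the values. Together with a lifting lemma, it also shows
that the sets of values in two spaces are equal or disjoint, and this gives
the tree. The arguments are inductions on the generators of a free Lie algebra.
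Simplicial objects are needed only to check that our operations are those of
\cite{Bl}.

Complete systems of higher operations were later constructed for integral
homotopy types by Blanc, Johnson and Turner \cite{BJT1,BJT2}, again from
simplicial resolutions. Rationally, another complete invariant is the
$L_\infty$ structure on $\Pi$ given by homotopy transfer (see \cite{BS}, and
\cite{BBMM} for its relation to higher Whitehead products). Transferred
structures also underlie the recent obstruction theories of Emprin \cite{E2}
and L\^e \cite{Le}. We use neither transfer nor rectification. The lemmas of
section \ref{clm} are Lie versions of arguments in \cite{HS}, our ``stages''
are analogues of the potential $n$-stages of \cite{BDG}, and the definition of
an operation by a universal example goes back to Spanier \cite{S}.

One clause of \cite[Theorem 7.14]{Bl} needs care. It refers to ``Jacobi
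resolutions'' by non-associative algebras, and we take the homotopies defining
the operations to be maps of Lie algebras, as in \cite[\S\S 4.15, 5.16]{Bl}.
We show in \S\ref{sjac} that if arbitrary non-associative maps are allowed,
the operations can fail to determine the rational homotopy type.

\subsection{Notation and conventions}
We work over $\Q$. Graded Lie algebras are concentrated in positive degrees
unless stated otherwise, $\LL(V)$ is the free one on $V$, and $s$ raises
degrees by one. By Quillen \cite{Q}, simply connected rational spaces, reduced
simplicial Lie algebras, and DGLs have equivalent homotopy theories. The DGL
$L_X$ corresponding to $\X$ has $H(L_X)=\pi_{*+1}\X\otimes\Q$.

Fix a graded Lie algebra $\Pi$. A \emph{marked} DGL is a DGL $B$ with a given
isomorphism $H(B)\cong\Pi$, which we treat as an identification. We write
$B\simeq B'$ if the two are connected by quasi-isomorphisms preserving the
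markings.

\subsection{Organization}
Section \ref{clm} contains three lemmas on filtered models. In section
\ref{cho} we define the operations and prove Theorem A. Section \ref{csr}
compares them with the simplicial and the unlocalized operations, and the tree
is constructed in section \ref{ctree}.

\section{Lie models}\label{clm}

We first recall the bigraded and filtered models, in a form which applies to
their skeleta as well.

\begin{defn}\label{dstage}
Let $A=(\LL(V),D)$ be a DGL with $V=\bigoplus_{p\geq0}V_p$. Give the graded
vector space $V_p$ \emph{weight} $p$, and let weights add under brackets.
Write $A[p]$ for the part of weight $p$, and put
$F_p=\bigoplus_{q\leq p}A[q]$. Assume that $DF_p\subseteq F_{p-1}$ for all
$p$. The component $d$ of $D$ which lowers weight by exactly one is then a
differential, and we put $\gr A=(\LL(V),d)$.

For $0\leq n\leq\infty$, we call $A$ an \emph{$n$-stage} if $V_p=0$ for $p>n$,
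and we are given a map of Lie algebras $\ve$ making the sequence
$$
A[n]\xrightarrow{d}A[n-1]\xrightarrow{d}\dotsb\xrightarrow{d}A[0]
\xrightarrow{\ve}\Pi\to0
$$
exact. For $m\leq n$, the \emph{skeleton} $A^m$ generated by $V_{\leq m}$ is
an $m$-stage. We fix a linear section $\sigma\colon\Pi\to F_0$ of $\ve$.

A DGL map $f$ from a stage to a marked DGL $B$ is \emph{marked} if
$[fx]=\ve x$ for all $x\in F_0$. We say that a stage \emph{maps to} $B$ if
there is a marked map. An $\infty$-stage which maps to $B$ is a
\emph{filtered model} for $B$.
\end{defn}

\begin{lemma}\label{lbound}
Let $f\colon A\to B$ be a marked map from an $n$-stage, and let $p<n$. If
$z\in F_p$ is a cycle and $fz$ is a boundary, then $z=Dy$ for some
$y\in F_{p+1}$. In particular, $f$ is a quasi-isomorphism if $n=\infty$.
\end{lemma}

\begin{proof}
The weight $p$ component of $z$ is a $d$-cycle if $p>0$, and lies in $\Ker\ve$
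if $p=0$. So it equals $dy'$ for some $y'\in A[p+1]$, and
$z-Dy'\in F_{p-1}$. Now use induction on $p$. For the last claim, note that
$H(f)$ is onto because $\ve$ is.
\end{proof}

\subsection{The bigraded model}\label{sbig}
We construct an $\infty$-stage $G=(\LL(V),d)$ with $D=d$. Let $V_0$ be a
complement of $[\Pi,\Pi]$ in $\Pi$. Given $G^{p-1}$, let $K$ be its homology in
weight $p-1$ (for $p=1$, let $K=\Ker\ve$). Put $V_p=s(K/[V_0,K])$, and let $d$
take $V_p$ to representing cycles. Since degrees are positive, these generate
$K$ as a $G[0]$-module, so $G^p$ is a $p$-stage. The resulting $G$ is a
filtered model for $(\Pi,0)$.

For $p\geq1$, the differential of a decomposable element of weight $p$
represents a class in $[V_0,K]$. Hence all cycles of weight $p$ are
decomposable, as are all elements of $\Ker\ve$. Thus $G$ is minimal: for
$p\geq1$, $d$ embeds $V_p$ in the decomposables of weight $p-1$. It follows by
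induction that
$$
V_p\text{ is concentrated in degrees }\geq2p+1.
$$

\begin{lemma}\label{lext}
Every marked DGL $B$ has a filtered model $A$ with $\gr A=G$. If $P$ is an
$m$-stage with $\gr P=G^m$ which maps to $B$, we may take $A^m=P$.
\end{lemma}

\begin{proof}
Choosing representing cycles gives a marked map $G^0\to B$. It extends over
$G^1$, since $\ve d=0$. Now suppose we have $f\colon A^{n-1}\to B$, with
$n\geq2$ and $\gr A^{n-1}=G^{n-1}$. Let $v$ be a basis element of $V_n$, and
put $c=dv$. Since $dc=0$, the cycle $Dc$ lies in $F_{n-3}$, and its image in
$B$ is a boundary. By Lemma \ref{lbound}, $Dc=Dy$ with $y\in F_{n-2}$. Set
$$
Dv=(c-y)-\sigma[f(c-y)].
$$
This is a cycle with leading term $dv$, and its image in $B$ is a boundary. We
have thus defined $A^n$, and $f$ extends over it.
\end{proof}

\begin{lemma}\label{llift}
Let $f\colon A\to B$ and $g\colon Q\to B$ be marked maps from $n$-stages, where
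$1\leq n\leq\infty$. Then there is a DGL map $\varphi\colon A\to Q$ with
$\varphi(F_p)\subseteq F_p$ for all $p$, and $H(g\varphi)=H(f)$. In
particular, $\ve\varphi=\ve$.
\end{lemma}

\begin{proof}
Let $U$ be a copy of $B_{\geq2}$. Form $Q'$ by freely adjoining to $Q$
generators $U$ of weight $1$ and $DU$ of weight $0$. Extend $g$ to
$g'\colon Q'\to B$ by the inclusion of $U$, and let $r\colon Q'\to Q$ kill the
new generators. Let $h$ be the derivation which takes $Du$ to $u$ and kills
$Q$ and $U$. Both $Dh+hD$ and $dh+hd$ multiply a bracket by the number of new
generators in it, so $\Ker r$ is acyclic for $D$ and for $d$. Hence $Q'$ is an
$n$-stage, and $H(gr)=H(g')$. Moreover, $g'$ maps $F_0Q'$ onto the cycles of
$B$.

We construct $\varphi'\colon A\to Q'$ with $g'\varphi'=f$ by induction on
weight. Let $v$ be a basis element of weight $p$. The cycle
$\varphi'Dv\in F_{p-1}$ maps to the boundary $fDv$, so it equals $Dy$ with
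$y\in F_p$, by Lemma \ref{lbound} (take $y=0$ if $p=0$). The cycle $fv-g'y$
equals $g'z$ for some $z\in F_0$. Put $\varphi'v=y+z$. Finally, let
$\varphi=r\varphi'$.
\end{proof}

For $1\leq n\leq\infty$, write $B\sim_nB'$ if some $n$-stage maps to both $B$
and $B'$. Lemma \ref{llift} gives at once:

\begin{cor}\label{csame}
If $B\sim_nB'$, then every $n$-stage which maps to $B$ also maps to $B'$.
\end{cor}

Thus $\sim_n$ is an equivalence relation. It is implied by $\simeq$, and it
implies $\sim_m$ for $m<n$. The relation $\sim_1$ always holds, since $G^1$
maps to every marked DGL, and $\sim_\infty$ is $\simeq$, by Lemma \ref{lbound}.

\section{Operations for rational spaces}\label{cho}

The operations are the obstructions to extending a marked map from one skeleton
of a filtered model to the next.

\begin{defn}\label{dop}
Let $A=(\LL(V),D)$ be a filtered model, $B$ a marked DGL, and $2\leq n<\infty$.
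The \emph{value} of a marked map $f\colon A^{n-1}\to B$ is the linear map
$$
o_f\colon V_n\to\Pi,\qquad o_f(v)=[fDv].
$$
The \emph{$n$-th order operation} $\op{n}_A(B)$ is the set of all such values.
It is \emph{defined} if it is non-empty, and it \emph{vanishes} if it contains
$0$. For $B=L_X$ we have $o_f(v)\in\pi_{|v|}\X\otimes\Q$.
\end{defn}

\begin{example}
For $\mathbb CP^2$ we have $L_X=\LL(x,z)$, with $|x|=1$ and $\partial z=[x,x]$.
Here $\Pi$ is abelian, on $x$ and the class $y$ of $[x,z]$. The bigraded model
has generators $z\in V_1$ and $w\in V_2$ with $dz=[x,x]$ and $dw=[x,z]$, and
every value of $\op{2}_G(L_X)$ takes $w$ to $y$. This distinguishes
$\mathbb CP^2$ from $\mathbb CP^\infty\times S^5$, which has the same $\Pi$.
\end{example}

\subsection{Twisting by a value}\label{stwist}
Given any linear map $o\colon V_n\to\Pi$ of degree $-1$, let $A^n_o$ be
obtained from $A^n$ by changing the differential on $V_n$ to
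$$
v\longmapsto Dv-\sigma o(v).
$$
The right side is a cycle of $A^{n-1}$, so $A^n_o$ is a DGL. Since $n\geq2$, we
have $\gr A^n_o=\gr A^n$, so $A^n_o$ is an $n$-stage. A marked map
$f\colon A^{n-1}\to B$ takes this cycle to a representative of $o_f(v)-o(v)$.
Therefore $f$ extends over $A^n_o$ if and only if $o_f=o$, and so
$$
o\in\op{n}_A(B)\quad\Longleftrightarrow\quad A^n_o\text{ maps to }B.
$$

\begin{prop}\label{pkey}
Let $A$ be a filtered model for $L$.
\begin{enumerate}
\item $\op{n}_A(B)$ is defined if and only if $L\sim_{n-1}B$, and it vanishes
if and only if $L\sim_nB$.
\item The sets $\op{n}_A(B)$ and $\op{n}_A(B')$ are equal if $B\sim_nB'$, and
disjoint otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Corollary \ref{csame} to the stages $A^{n-1}$ and $A^n$ for (a), and to
the stages $A^n_o$ for (b).
\end{proof}

In particular, the operations are homotopy invariants of $B$, and their
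vanishing does not depend on the model chosen for $L$.

For Theorem A we make some choices which depend only on $\Pi$. For each
$m$-stage $P$ with $\gr P=G^m$ ($1\leq m<\infty$) which maps to some marked
DGL, fix an $\infty$-stage $A(P)$ with $\gr A(P)=G$ and $m$-skeleton $P$. This
is possible by Lemma \ref{lext}.

\begin{thm}\label{tA}
Let $\X$ be simply connected, with rational homotopy Lie algebra $\Pi$. There
are stages $P_1=G^1\subseteq P_2\subseteq\dotsb$ and values
$o_n\in\op{n}_{A(P_{n-1})}(L_X)$, for $n\geq2$, such that $P_n$ depends only on
$\Pi$ and $o_2,\dotsc,o_n$, and $\bigcup_nP_n$ is a DGL model for $\X$.

Moreover, if $L_Y$ is a marked model of a space $\Y$, then $L_Y\simeq L_X$ if
and only if $\Y$ takes these values coherently: that is, there are marked maps
$P_{n-1}\to L_Y$ with value $o_n$, each extending the previous one.
\end{thm}

\begin{proof}
Choose a marked map $f_1\colon G^1\to L_X$. Given
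$f_{n-1}\colon P_{n-1}\to L_X$, let $o_n$ be its value for the model
$A=A(P_{n-1})$, and put $P_n=A^n_{o_n}$. By \S\ref{stwist}, $f_{n-1}$ extends
to $f_n\colon P_n\to L_X$. The union $P$ of the $P_n$ is an $\infty$-stage
which maps to $L_X$, so it is a model for $\X$ by Lemma \ref{lbound}. Again by
\S\ref{stwist}, $\Y$ takes the values coherently if and only if $P$ maps to
$L_Y$. By Corollary \ref{csame}, this means $L_Y\simeq L_X$.
\end{proof}

\section{Simplicial resolutions}\label{csr}

We now check that the operations of \cite{Bl} are instances of Definition
\ref{dop}. They are defined there for simplicial Lie algebras, using only
homotopy colimits and homotopy classes of maps, so by \cite{Q} we may work with
DGLs (or rational spaces) instead.

\subsection{The simplicial operations}\label{ssimp}
A \emph{resolution} of a marked DGL $L$ is an augmented simplicial DGL
$\Cd\to L$ such that each $C_k$ is quasi-isomorphic to a coproduct of spheres
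$(\LL(W_k),0)$, and $H(\Cd)\to\Pi$ is a free simplicial resolution, with the
degeneracies taking spheres to spheres.

Let $\|C\|^n$ be the $n$-skeleton of the homotopy colimit of $\Cd$, formed
using faces only. It is obtained from $\|C\|^{n-1}$ by attaching
$C_n\otimes\Delta[n]$ along $C_n\otimes\partial\Delta[n]$. A
\emph{compatible sequence} \cite[4.6]{Bl} consists of maps
$h_k\colon C_k\otimes\Delta[k]\to B$, for $k<n$, which agree along faces, with
$h_0$ inducing the augmentation. In other words, it is a map
$\|C\|^{n-1}\to B$ with prescribed restriction to $C_0$. By homotopy
extension, only the homotopy class of $h_0$ matters, and this is determined by
the augmentation. The operation $\op{n}$ of \cite[4.9]{Bl} is the set of
resulting composites
$$
\Sigma^{n-1}C_n\to C_n\otimes\partial\Delta[n]\to\|C\|^{n-1}\to B,
$$
regarded as elements of $\Hom(s^nW_n,\Pi)$.

In \cite[\S\S 5--6]{Bl} the operations are indexed by the non-degenerate
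spheres only. We therefore also consider the \emph{normalized} operations,
defined in the same way from the skeleta formed using both faces and
degeneracies.

\begin{prop}\label{pcomp}
For any resolution $\Cd\to L$ there is a filtered model $A=(\LL(V),D)$ for $L$,
with $V_n=s^nW_n$, such that the simplicial operation $\op{n}$ in any marked
DGL $B$ equals $\op{n}_A(B)$. The same holds for the normalized operations,
with $W_n$ replaced by the span of the non-degenerate spheres.
\end{prop}

\begin{proof}
We keep track of the weights by a formal variable; compare the Rees
construction and \cite{P}. We use two standard facts about algebras over a
coloured operad in unbounded rational chain complexes
\cite[\S\S 2.6, 4.3]{Hi}. They form a model category, with quasi-isomorphisms
as weak equivalences and surjections as fibrations; and homotopy colimits of
simplicial objects are computed on underlying complexes. Positively graded
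DGLs are closed under homotopy colimits among all DGLs, so we may allow all
degrees.

Let $\RR$ be the category of DGLs over $\Q[\tau]$ with an additional grading by
an integer weight, where $\tau$ has degree $0$ and weight $1$, and the
differential lowers weight by $1$. This is such a category of algebras, the
colour being degree minus weight. Setting $\tau=1$ or $\tau=0$ gives left
Quillen functors from $\RR$ to DGLs and to bigraded DGLs, respectively. Indeed,
the first has right adjoint $B\mapsto(B[\tau^{\pm1}],\tau^{-1}\partial)$, the
right adjoint of the second lets $\tau$ act by zero, and both of these preserve
surjections and quasi-isomorphisms.

For a DGL $B$ with cycles $Z(B)$, put
$$
\nu B=Z(B)\oplus B\tau\oplus B\tau^2\oplus\dotsb\ \subseteq\ B[\tau^{\pm1}].
$$
Then $H(\nu B)=H(B)[\tau]$. Hence $\nu C_k$ is equivalent to the free object
$\LL(W_k)[\tau]$, with $W_k$ in weight $0$. Its tensor with a simplicial set is
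free on the tensor product of $W_k$ with the chains of that simplicial set, a
$q$-simplex having degree and weight $q$. Thus $\|\nu C\|^n$ is obtained from
$\|\nu C\|^{n-1}$ by adjoining generators $V_n=s^nW_n$ of weight $n$, whose
differentials represent the attaching map on $\Sigma^{n-1}\nu C_n$. So the
homotopy colimit of $\nu\Cd$ is a cofibrant object $R=\LL(V)[\tau]$. Put
$A=R/(\tau-1)$. The differential of $V_n$ has weight $n-1$ in $R$, so
$DV_n\subseteq F_{n-1}$ in $A$, and $\gr A=R/\tau$.

Now apply the two derived functors, which preserve homotopy colimits. Setting
$\tau=0$ turns $\nu C_k$ into a DGL with homology $H(C_k)$ in weight $0$,
naturally in $k$. Therefore $H(\gr A)=\pi_*H(\Cd)=\Pi$, in weight $0$, and $A$
is an $\infty$-stage. Setting $\tau=1$ turns $\nu\Cd$ back into $\Cd$.
Therefore $A^n$ is equivalent to $\|C\|^n$, compatibly with the inclusions and
attaching maps, and the augmentation gives a marked map $A\to L$. Since
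$A^{n-1}$ is cofibrant, compatible sequences correspond up to homotopy to
marked maps $f\colon A^{n-1}\to B$, and the composite in \S\ref{ssimp} is
$v\mapsto[fDv]$.

In the normalized case, $\nu C_n$ is the homotopy coproduct of the
degeneracies of the free objects on the non-degenerate spheres, as one sees in
homology. So only non-degenerate spheres contribute cells, and the rest of the
argument is unchanged.
\end{proof}

By Proposition \ref{pkey}, the choice of resolution and of convention affects
neither the vanishing of $\op{n}$, nor whether it has the same values in two
DGLs.

\subsection{Minimal resolutions}\label{smin}
Call $\Cd$ \emph{minimal} if the normalized chain complex of the
abelianization of $H(\Cd)$ has zero differential. The cohomology $H^*(L;\Pi)$
with trivial coefficients \cite[6.5]{Bl} is computed by mapping this complex
to $\Pi$. So for a minimal resolution the normalized operation $\op{n}$ lies in
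$$
\Hom(V_n,\Pi)=H^n(L;\Pi).
$$

We recall why any free simplicial resolution $E_\bullet$ of $\Pi$, in
particular a minimal one, has the form $H(\Cd)$ (compare \cite{BJT2}). Suppose
that $C_k$ has been constructed for $k<n$, with the matching map
$C_k\to M_kC$ surjective and surjective in homology (here $M_0C=L$). Since
$M_nC$ is an iterated pullback along these maps, Mayer--Vietoris gives
$H(M_nC)=M_nE$. Form $C_n$ from the latching object by adding a sphere for each
non-degenerate generator of $E_n$, mapped to a cycle representing its faces,
and enough disks to hit all elements of $M_nC$ of degree $\geq2$. Then
$H(C_n)=E_n$, which maps onto $M_nE$ because $E_\bullet$ is acyclic. Hence
$C_n\to M_nC$ is also onto in degree $1$, and the induction continues.

\medskip
The operations can be realized without localizing:

\begin{prop}\label{pint}
Let $A$ be a filtered model and $f\colon A^{n-1}\to L_X$ a marked map. After
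rescaling a basis of $V$, there are a CW complex $\K$, a map $g\colon\K\to\X$
modelled by $f$, and maps $\alpha_v\colon S^{|v|}\to\K$ for the basis elements
$v$ of $V_n$, such that $g\alpha_v\in\pi_{|v|}\X$ rationalizes to $o_f(v)$.
\end{prop}

\begin{proof}
Start with a wedge of spheres, representing multiples of the classes $\ve v$
for $v\in V_0$. Suppose that $\K'\to\X$ realizes $f$ on $A^{p-1}$. For a basis
element $v$ of $V_p$, the pair $(Dv,fv)$ defines a relative homology class,
that is, an element of $\pi_{|v|+1}(\X,\K')\otimes\Q$. Rescale $v$ to make it
integral, and attach a cell along a representative. This realizes $f$ on
$A^p$, and eventually gives $g$. Finally, for $v\in V_n$ the class
$[Dv]\in\pi_{|v|}\K\otimes\Q$ is integral after rescaling.
\end{proof}

\subsection{Non-associative algebras}\label{sjac}
Jacobi resolutions were introduced in \cite[\S 7]{Bl} in order to approach such
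unlocalized operations. If $\Cd$ is a minimal resolution, a cofibrant
replacement $J_\bullet\to\Cd$ among simplicial differential graded
non-associative algebras is a Jacobi resolution with the same spheres. The
compatible sequences on $J_\bullet$ which come from $\Cd$ give the operations
above, and this is the sense in which Theorem \ref{ttree} applies to Jacobi
resolutions.

Some such restriction is necessary, because \emph{every differential graded
non-associative algebra $(B,\mu)$ is equivalent to its homology}. To see this,
choose chain maps $i\colon H(B)\to B$ and $q\colon B\to H(B)$ inducing the
identity, and put $\mu_0=i\circ H(\mu)\circ(q\otimes q)$. Then $i$ is a
multiplicative quasi-isomorphism to $(B,\mu_0)$. Choose a chain homotopy $h$
from $\mu_0$ to $\mu$, skew-symmetric if $\mu$ is. The cycle
$\mu_0+t(\mu-\mu_0)+dt\cdot h$ defines a product on $\Q[t,dt]\otimes B$,
compatible with the differential. Evaluation at $t=0$ and $t=1$ gives
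multiplicative quasi-isomorphisms from this algebra (truncated to positive
degrees) to $(B,\mu_0)$ and $(B,\mu)$.

So any two marked DGLs are equivalent as non-associative algebras. If arbitrary
non-associative maps $h_k$ are allowed, and $h_0$ is taken from such an
equivalence, as \cite[4.2]{Bl} permits, then all the operations vanish
coherently. They then fail to distinguish $\mathbb CP^2$ from
$\mathbb CP^\infty\times S^5$. (The clauses of \cite[Theorem 7.14]{Bl}, which
concern $k\geq1$, can still be satisfied in this reading, but trivially, by
taking every such $L^{(k)}$ to be $L_X$.)

\section{The tree of homotopy types}\label{ctree}

Fix $\X$, with rational homotopy Lie algebra $\Pi$. For a marked DGL $L$, let
$n(L)\geq2$ be the least finite $n$ with $L\not\sim_nL_X$, or $\infty$ if there
is none. The following lemma is needed only for the root of the tree. Results
of this kind are known from the theory of Kaledin classes (see \cite{K,E1}).

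\begin{lemma}\label{lroot}
If $n(G)=\infty$, then $G\simeq L_X$.
\end{lemma}

\begin{proof}
By hypothesis, every finite skeleton of $G$ maps to $L_X$. It suffices to show
that a marked map $f\colon G^n\to L_X$, with $n\geq1$, can be altered on $V_n$
alone so as to extend over $G^{n+1}$. The successive maps then stabilize on
each $V_p$.

Apply Lemma \ref{llift} to $f$ and the restriction of a marked map
$G^{n+1}\to L_X$. We obtain $\varphi\colon G^n\to G^n$ such that $f\varphi$ has
value $0$, and so extends over $G^{n+1}$. By exactness, the weight-preserving
part $\varphi_0$ of $\varphi$ extends to a weight-preserving endomorphism of
$G$. This is a quasi-isomorphism of a minimal DGL, hence an automorphism
\cite[\S 22]{FHT}. Replacing $\varphi$ by $\varphi\varphi_0^{-1}$, we may
assume that $\varphi-1$ lowers weight.

Then $\log\varphi=\xi_1+\dotsb+\xi_n$, where $\xi_i$ is a derivation which
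commutes with $d$ and lowers weight by $i$. For $i<n$ and $v\in V_{n+1}$, the
cycle $\xi_idv$ has positive weight, so it is a boundary. Thus $\xi_i$ extends
to such a derivation of $G^{n+1}$. The automorphism
$\psi=\exp(\xi_1+\dotsb+\xi_{n-1})$ of $G^{n+1}$ preserves the skeleta and
agrees with $\varphi$ on $G^{n-1}$. So $f\varphi\psi^{-1}$ is the required map.
\end{proof}

\subsection{The tree}\label{stree}
Call a marked homotopy type $L$ \emph{admissible} if $n(L)<\infty$ or
$L\simeq L_X$. No other type could occur in a tree satisfying (b)--(d) below.
By Lemma \ref{lroot}, $G$ is admissible.

Using Corollary \ref{csame} and Lemma \ref{lext}, choose a filtered model $M$
for $L_X$ with $\gr M=G$ and $M^{n(G)-1}=G^{n(G)-1}$; if $n(G)=\infty$, take
$M=G$. For any admissible $L$, the stage $M^{n(L)-1}$ maps to $L$. So, by the
same two results, we may represent $L$ by a filtered model with $\gr L=G$ and
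$$
L^{n(L)-1}=M^{n(L)-1}.
$$
In particular, we represent the types of $G$ and $L_X$ by $G$ and $M$.

The tree $T_X$ has root $G$, and is built as in \cite[\S 4.15]{Bl}. If a vertex
$L$ has $n=n(L)<\infty$, its successors are all the admissible types $L'$ in
which its operation has the same values as in $\X$:
$$
\op{n}_L(L')=\op{n}_L(L_X).
$$
If $n(L)=\infty$, then $L=M$, and its only successor is $M$.

\begin{thm}\label{ttree}
Let $\X$ be a simply connected space with rational homotopy Lie algebra $\Pi$.
Along any branch $L^{(0)},L^{(1)},\dotsc$ of $T_X$ we have
$L^{(0)}\simeq(\Pi,0)$, and the numbers $n_k=n(L^{(k)})$ increase strictly as
long as they are finite. For all $k\geq0$:
\begin{enumerate}
\item $H(L^{(k)})\cong\Pi$.
\item The operations $\op{m}$ associated to any resolution of $L^{(k)}$ vanish
in $\X$ for $2\leq m<n_k$. For a minimal resolution, the normalized operation
$\op{m}$ is a subset of $H^m(L^{(k)};\Pi)$.
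\item If $n_k<\infty$, then $\op{n_k}$ is defined in $\X$ and does not vanish.
\item $L^{(k+1)}$ agrees with $L^{(k)}$ in degrees $\leq2n_k$, and in
particular in degrees $\leq n_k+1$. The sequence thus stabilizes in each
degree, and its colimit is a DGL model for $\X$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) holds by construction. Parts (b) and (c) follow from Propositions
\ref{pkey}(a) and \ref{pcomp}, and \S\ref{smin}.

If $n_k<\infty$, the set $\op{n_k}_{L^{(k)}}(L_X)$ is non-empty by (c). So by
Proposition \ref{pkey}(b), the successors of $L^{(k)}$ are exactly the
admissible $L'$ with $L'\sim_{n_k}L_X$, that is, with $n(L')>n_k$; one of them
is $M$. Hence $n_{k+1}>n_k$, and $L^{(k)}$, $L^{(k+1)}$ and $M$ all have the
same $(n_k-1)$-skeleton. Their remaining generators have degree $\geq2n_k+1$,
by \S\ref{sbig}. If $n_k=\infty$, all three are equal. Since $n_k\to\infty$,
this proves (d), and the colimit is $M$.
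\end{proof}

\end{document}
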